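\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
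\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tX}{\tilde X}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\IWJ}{{}^IW^J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sing}{SS}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf The quantum Hikita conjecture for\\ parabolic Slodowy varieties}

{\small
\begin{quote}
\noindent{\em Abstract.}
A semisimple group and two Levi subgroups determine a dual pair of parabolic Slodowy varieties. For every such pair, we construct a canonical map from the D-module of graded traces of one variety to the specialized quantum D-module of the other, and we show that it is an isomorphism at generic parameters. We deduce that the classical, equivariant, and quantum Hikita conjectures are equivalent for these pairs, and that they hold exactly when two Hilbert series agree.
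\end{quote}}

\section{Introduction}
Symplectic duality is expected to turn the topology of a resolution $\tX^!$ into algebra on a dual cone $X$. There are three conjectures of this kind, each deforming the one before. The {\bf Hikita conjecture} \cite{Hi} asks for a graded ring isomorphism $\cO(X^T)\cong H^*(\tX^!)$, where $X^T$ is the fixed scheme of a Hamiltonian torus. Nakajima's {\bf equivariant Hikita conjecture} replaces the two sides by the $B$-algebra of a quantization $\sA$ of $X$ and by equivariant cohomology. The third is due to Kamnitzer, McBreen, and Proudfoot \cite{KMP}.

\begin{conjecture}[Quantum Hikita conjecture]\label{conj}
Away from the root divisors, the D-module $M$ of graded traces of $\sA$ is isomorphic to the specialized quantum D-module $Q$ of $\tX^!$.
\end{conjecture}

This is proved in \cite{KMP} for hypertoric varieties and Springer resolutions. Chen, He, and Yu treat minimal nilpotent orbits \cite{CHY}. Dinkins, Karpov, and Krylov prove a quasimap version for the Jordan quiver and for ADE quivers with minuscule framing \cite{DKK}. For recent work on the non-quantum conjectures for quivers, see \cite{OAI,VV}.

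The Springer resolution belongs to a much larger Lie-theoretic family. Let $G$ be semisimple, and let $I$ and $J$ be sets of simple roots. The {\bf parabolic Slodowy variety} $\tX$ is the part of $T^*(G/P_J)$ lying over the Slodowy slice to a principal nilpotent of the Levi subalgebra $\fl_I$. Its dual $\tX^!$ is obtained by passing to the Langlands dual group and exchanging $I$ with $J$. Hoang, Krylov, and Matvieievskyi \cite{HKM} showed that even the classical Hikita conjecture can fail in this family, and proved a modified equivariant statement. So Conjecture \ref{conj} cannot hold for all $(G,I,J)$. We prove a statement that does always hold, and use it to decide when the conjecture is true. Let $C$ be the ring of equivariant parameters of $\tX^!$, which is also the ring of quantization parameters of $X$.

\begin{theorem}\label{main}
For all $G$, $I$, and $J$, there is a canonical homomorphism of graded D-modules $\kappa:M\to Q$ with the following properties.
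\begin{enumerate}
\item It becomes an isomorphism over the fraction field of $C$.
\item It sends $1$ to the unit $\prod_\beta(1-q^\beta)^{c_\beta-d_\beta}$, with exponents defined in Section \ref{sec:modules}. This unit is $1$ if $I=\emptyset$.
\item At $q=0$, it induces graded algebra homomorphisms $B(\sA)\to H^*_{T^!\times\Gm}(\tX^!)$ and $\cO(X^T)\to H^*(\tX^!)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{equiv}
For all $G$, $I$, and $J$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\kappa$ is an isomorphism.
\item[(b)] $M\cong Q$ as graded D-modules.
\item[(c)] $B(\sA)\cong H^*_{T^!\times\Gm}(\tX^!)$ as graded $C$-algebras.
\item[(d)] $\cO(X^T)\cong H^*(\tX^!)$ as graded algebras.
\item[(e)] $\cO(X^T)$ and $H^*(\tX^!)$ have the same Hilbert series.
\end{enumerate}
\end{theorem}

The case $I=J=\emptyset$ recovers the Springer theorem of \cite{KMP}. More generally, every case of the classical conjecture in this family now gives a case of the quantum one. Such cases can be found in \cite{Hi}, in \cite{HKM}, and, for orthogonal and symplectic Slodowy varieties, in \cite{Ho}. We do not classify the triples that satisfy (e). Example \ref{ex} shows that $\kappa$ can fail to be an isomorphism even after $\hbar$ and the variables $q^\beta$ are inverted.

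As in \cite{KSh,HKM,DKK}, we compare the two sides inside a sum over torus fixed points. In \cite{KMP,DKK}, both sides are quotients of one explicit module. Here that is true only generically: $\sA$ can be larger than the image of the finite W-algebra, and $H^*(\tX^!)$ need not be generated by tautological classes. Sections \ref{sec:alg} and \ref{sec:geom} therefore produce only a map with rational coefficients. The main step, in Section \ref{sec:reg}, is to show that it has no poles. We use Soergel's theory to interpret the coefficients of a graded trace as traces of endomorphisms of sheaves on a dual flag variety, and then we bound the singular supports of those sheaves.

\begin{remark}
We work with the tori and parameter spaces supplied by the centres of the two Levi subgroups. These can differ from the maximal Hamiltonian torus and the full second cohomology used in \cite{KMP}. We remove the divisors of all restricted roots as well as those of the equivariant roots. Finally, \cite[Conjecture 5.1]{KMP} also asks that $1$ be sent to $1$, which our map does up to the unit in Theorem \ref{main}(2).
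\end{remark}

\section{Parabolic Slodowy varieties}

\subsection{The two varieties}
Let $G$ be a complex semisimple group of adjoint type, with maximal torus $H$, roots $\Phi\supset\Phi_+$, and Weyl group $W$. A set $I$ of simple roots determines $\Phi_I\supset\Phi_I^+$, $W_I$, $\rho_I$, and a Levi subgroup $L_I$. Let $e\in\fl_I$ be the sum of the simple root vectors, and let $\cS\subset\fg\cong\fg^*$ be its Slodowy slice. Let $P_J$ be generated by $L_J$ and the negative root subgroups. We write $\tX$ for the preimage of $\cS$ in $T^*(G/P_J)$, and put $X:=\operatorname{Spec}\cO(\tX)$ and $T:=Z(L_I)$.

Let $G^!\supset H^!$ be the dual group and torus, so that $H^!$ has Lie algebra $\fh^*$. We write $\fg^!_\alpha$ for the root space of weight $-\alpha^\vee$. Let $P_I^!$ have Lie algebra $\fl_I^!+\sum_{\alpha>0}\fg^!_\alpha$. Let $e^!\in\sum_{\alpha\in J}\fg^!_\alpha$ be principal in $\fl_J^!$, with Slodowy slice $\cS^!$. Then $\tX^!$ is the preimage of $\cS^!$ in $Z:=T^*(G^!/P_I^!)$, and $T^!:=Z(L_J^!)^\circ$. Put
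$$\La:=\cO(\fh^*)[\hbar],\qquad C:=\cO(\ft^!)[\hbar],\qquad K:=\operatorname{Frac}C,$$
with generators in degree 2, and let $C_+\subset C$ be the augmentation ideal. Let $\la$ be the tautological point of $\ft^!$. Evaluation at $\mu:=\la+\hbar\rho_J$ makes $C$ into a $\La$-algebra.

We have $H^*_{G^!\times\Gm}(Z)=\La^{W_I}$, where $\hbar$ is the weight by which the cotangent fibres are scaled. The subtorus of $H^!\times\Gm$ fixing $e^!$ is isogenous to $T^!\times\Gm$, and
$$\cH:=H^*_{T^!\times\Gm}(\tX^!)$$
is a free $C$-module with $\cH/C_+\cH=H^*(\tX^!)$. Let $W^J:=\{v\mid vJ\subset\Phi_+\}$. Let $\IWJ$ consist of those $v$ that are shortest in $W_Iv$ and satisfy $vJ\subset\Phi_+\smallsetminus\Phi_I$. These represent the double cosets $W_IvW_J$ with $v\Phi_J\cap\Phi_I=\emptyset$. They index the fixed points of $\tX^!$, and $f\in\La^{W_I}$ restricts to $f(v\mu)$ at the point $v$.

\subsection{Deformation and quantization}
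Let $\sD$ be the Rees algebra of the universal algebra of twisted differential operators on $G/P_J$. It is a $C$-algebra, with $\la$ corresponding to the twist $\mathcal L_\la$ of weight $\la+\rho_J-\rho$. The centre $\La^W$ of $U_\hbar\fg$ acts through evaluation at $\mu$.

Let $\fm\subset\fg$ and $\psi:\fm\to\C$ be the usual $T$-stable nilpotent subalgebra and character attached to $e$, and let $\fm_\psi:=\{y-\psi(y)\mid y\in\fm\}$. For a bimodule $\sB$ whose adjoint action integrates to $G$, put $\sB_\dagger:=(\sB/\sB\fm_\psi)^{\fm}$. This functor is exact, and the Chevalley complex $\sB\otimes\bigwedge\fm$ resolves $\sB/\sB\fm_\psi$ \cite{GG,Gi,Lo1}. Define
$$\sW:=(U_\hbar\fg)_\dagger\qquad\text{and}\qquad\sA:=\sD_\dagger.$$
Thus $\sW$ is the finite W-algebra. The algebra $\sA$ quantizes the preimage of $\cS$ in the family of twisted cotangent bundles of $G/P_J$. It is free over $C$, with $\sA/C_+\sA=\cO(X)$ \cite{Lo2}.

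\begin{lemma}\label{gamma}
There is a homogeneous $\gamma\in C\smallsetminus\hbar C$ that kills the cokernels of $U_\hbar\fg\otimes C\to\sD$ and $\sW\otimes C\to\sA$.
\end{lemma}

\begin{proof}
The first cokernel is finitely generated over $U_\hbar\fg\otimes C$, and its $G$-isotypic components are finitely generated over $C$. Modulo $\hbar$ it is a torsion $\cO(\ft^!)$-module, because a generic twisted cotangent bundle is a closed coadjoint orbit. Nakayama's lemma shows that it vanishes at the prime $(\hbar)$, which gives $\gamma$. Now apply the exact functor $\dagger$.
\end{proof}

\subsection{The modules \boldmath{$M$} and \boldmath{$Q$}}\label{sec:modules}
Let $\Sigma=-\Sigma$ be a finite set of nonzero characters of $T$. We require it to contain the nonzero restrictions of roots and the nonzero weights of a set of generators of $\cO(X)$. A generic dominant cocharacter $\xi$ of $T$ selects a positive half $\Sigma_+$. Put
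$$S:=\C\big[q^\beta,(1-q^\beta)^{-1}\mid\beta\in\Sigma_+\big],\qquad \tau_\beta:=\frac{q^\beta}{1-q^\beta},\qquad \partial_xq^\beta:=\beta(x)q^\beta.$$
We write $[[q]]$ for series supported on $\mathbb N\Sigma_+$, and $((q))$ for monomial multiples of such series. A {\bf D-module} over a $\C[\hbar]$-algebra $A$ is an $S\otimes A$-module with an $A$-linear action of the abelian Lie algebra $\ft$ such that $xq^\beta=q^\beta(x-\hbar\beta(x))$. Our signs differ from those of \cite{KMP} so that Verma modules have highest weights.

The {\bf D-module of graded traces} is
$$M=M(\sA):=S\otimes\sA_0\Big/\sum_{\beta\in\mathbb N\Sigma_+}S\cdot\{ab-q^\beta ba\mid a\in\sA_{-\beta},\ b\in\sA_\beta\}.$$
Here subscripts denote $T$-weights, and $\ft$ acts through the comoment map normalized in Section \ref{sec:W}. The fibre of $M$ at $q=0$ is the cocentre of $B(\sA):=\sA_0/\sum_{\beta(\xi)>0}\sA_{-\beta}\sA_\beta$ \cite[Section 3.4]{KMP}. The same definitions apply to $\sW$.

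\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $M/C_+M=S\otimes\cO(X^T)$ and $M(\sW)/\hbar=S\otimes\cO(\cS^T)$. In particular, $M$ is finite over $S\otimes C$ and $M(\sW)$ is finite over $S\otimes\La^W$.
\item Let $F\supset\C(\hbar)$ be a field. A D-module that is finite over $S\otimes F$ and has zero fibre at $q=0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In the commutative quotients, the relations read $(1-q^\beta)ab=0$. A monomial of weight zero involving a generator of nonzero weight has a factor with weight in $\Sigma_+$, so it is killed. This gives the two equalities, and finiteness follows from graded Nakayama. In (2), the annihilator in $F[\mathbb N\Sigma_+]$ is stable under every $\partial_x$, so it is spanned by monomials. It does not vanish at $q=0$, so it contains $1$.
\end{proof}

The operators $\sigma_\alpha f:=s_\alpha f+\hbar(f-s_\alpha f)/\alpha^\vee$, for $\alpha$ simple, generate an action $w\mapsto\sigma_w$ of $W$ on $\La$. We write $\sigma_\alpha$ for the action of $s_\alpha$ for any root $\alpha$. The sign-isotypic part for $W_I$ is $\varpi\La^{W_I}$, where $\varpi:=\prod_{\alpha\in\Phi_I^+}(\alpha^\vee-\hbar)$. For $\beta\in\Sigma_+$, put
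$$\Omega_\beta:=\varpi^{-1}\sum_{\alpha|_T=\beta}\sigma_\alpha\varpi\in\End(\La^{W_I}),\qquad c_\beta:=\Omega_\beta(1),\qquad d_\beta:=\dim(\fg^e)_\beta.$$
The number $c_\beta$ is a rational eigenvalue of an element of $\mathbb Z[W]$, hence an integer. Su \cite{Su}, extending \cite{BMO}, computed quantum multiplication on $Z$ by $x\in\ft$. With the usual shift by the theta characteristic, it is
\begin{equation}\label{su}
x\star{}=x+\hbar\sum_{\beta\in\Sigma_+}\beta(x)\tau_\beta(\Omega_\beta-c_\beta).
\end{equation}
We record curve classes on $\tX^!$ by their images in $Z$. Every stable map to $Z$ lies in a fibre of the moment map, which is transverse to $\cS^!$. The virtual classes for $\tX^!$ are therefore Gysin pullbacks of those for $Z$, and restriction commutes with $x\star$, as in \cite{BMO}. Restriction is surjective over $K$, so $x\star$ acts on $\cH$ with coefficients in $S$. The {\bf specialized quantum D-module} is $Q:=S\otimes\cH$, with $x$ acting by $x\star{}-\hbar\partial_x$.

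We will compare $M$ and $Q$ through two elementary D-modules. Let $N:=S\otimes\La^{W_I}$, with $x$ acting by $D_x:=x-\hbar\partial_x$. For $v\in W^J$, let $E_v:=S\otimes K$, with $x$ acting by $x(v\mu)-\hbar\partial_x$. The formula
$$\Alt_v(f):=\sum_{u\in W_J}(-1)^uq^{v\rho_J-vu\rho_J}f(vu\mu)$$
defines a D-module map $N\otimes_{\La^W}K\to E_v$. The cosets $W_Ivu$ with $v\in\IWJ$ and $u\in W_J$ are distinct, so these maps assemble into a surjection
$$\Alt:N\otimes_{\La^W}K\to E:=\bigoplus_{v\in\IWJ}E_v.$$

\section{Algebraic construction}\label{sec:alg}
In this section we identify $M\otimes_CK$ with $E$.

\subsection{The finite W-algebra}\label{sec:W}
By \cite[Section 4]{BGK}, there is an isomorphism of $\La^W$-algebras $B(\sW)\cong\La^{W_I}$. We shift the comoment map by a multiple of $\hbar$ so that $x\in\ft$ goes to $x$. By the same reference, the universal Verma module has weight spaces that are free over $B(\sW)$, with generating function
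$$\chi:=\prod_{\beta\in\Sigma_+}(1-q^\beta)^{-d_\beta}.$$
Weighting the trace on the space of depth $\beta$ by $q^\beta$ gives a graded D-module map $\tr:M(\sW)\to\La^{W_I}[[q]]$ with $\tr(1)=\chi$. For rationality of Verma traces in a more general setting, see \cite{ES}.

\begin{proposition}\label{trW}
The map $\tr$ is an isomorphism from $M(\sW)$ onto $N$.
\end{proposition}

\begin{proof}
Let $F:=\operatorname{Frac}\La^W$. The pointwise stabilizer of $\ft$ is $W_I$, so $\ft$ generates $B(\sW)\otimes F$ over $F$. By Lemma \ref{basic}, the D-module $M(\sW)\otimes F$ is generated by $1$. Hence $\tr$ takes values in $(N\otimes F)\cap\La^{W_I}[[q]]=N$. Modulo $\hbar$, an element of $\sW_0$ acts on the Verma module through its image in $\cO(\cS^T)=\La^{W_I}/\hbar$. So $\tr$ reduces to multiplication by the unit $\chi$. Since $N$ is graded and has no $\hbar$-torsion, $\tr$ is an isomorphism.
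\end{proof}

\subsection{Whittaker cohomology}
Set $\hbar=1$. Let $\sB$ be an algebra with a homomorphism from $U\fg$ whose adjoint action integrates to $G$. For a $\sB$-module $\cM$, consider the complex
$$\cC(\cM):=\Hom_\sB\big(\sB\otimes\textstyle\bigwedge\fm,\cM\big),$$
which computes $H^*(\fm,\cM\otimes\C_{-\psi})$. An element $b\in(\sB_\dagger)_0$ is an endomorphism of $\sB/\sB\fm_\psi$. Lifting it $T$-equivariantly to the resolution gives an endomorphism of $\cC(\cM)$ that is natural in $\cM$ and preserves $\ft$-weights. We write $\Delta(\nu)$ for the Verma module of $\fg$ with highest weight $\nu-\rho$.

\begin{lemma}\label{wh}
\begin{enumerate}
\item Over any coefficient ring, each $\ft$-weight component of $\cC(\Delta(\nu))$ is homotopy equivalent to a bounded complex of finite free modules.
\item For $\cM$ in category $\cO$ over a field, the series
$$\str_\cM(b):=\sum_{\nu,i}(-1)^i\tr\big(b\mid H^i(\cC(\cM))_\nu\big)\,q^{-\nu}$$
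is well defined and additive in $\cM$. There is an integer $m\neq0$ such that
$$\str_{\Delta(\nu)}(a)=m\,q^{-\nu}\tr(a)(\nu)\qquad\text{for all $\nu$ and all $a\in\sW_0$}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The subalgebra $\fm_0=\fm\cap\fl_I$ is the negative nilradical of $\fl_I$. Each $\ft$-weight space of $\Delta(\nu)$ is free of finite rank over $U\fm_0$, so the Hochschild--Serre spectral sequence for $\fm_0\subset\fm$ gives (1). It also computes the Euler character: up to sign and a monomial, it is the supercharacter of $\bigwedge(\fm/\fm_0)$ times the generating function of these ranks. This is nonzero, since $\fm/\fm_0$ has no zero weights.

Objects of $\cO$ have finite resolutions by modules with Verma flags, so $\str_\cM$ is defined and additive. By (1), it is enough to prove the last formula when $\nu$ is the generic point of $\fh^*$. A simple subquotient of the cohomology is then a highest weight $\sW$-module. Its central character forces its highest weight to be $w\nu$ for some $w\in W$. Its $\ft$-weights force $(w\nu-\nu)|_\ft$ to be constant, so $w\in W_I$. The same argument shows that the Verma module of $\sW$ at $\nu$ is simple. Hence the supertrace is an integer multiple of the trace on this module. The multiple is nonzero because the Euler character is nonzero.
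\end{proof}

\subsection{Traces on \boldmath{$\sA$}}

\begin{proposition}\label{Tr}
For each $v\in W^J$, the map $\Alt_v\circ\tr$ descends to a map $\Tr_v:M\otimes K\to E_v$. The resulting map $\Tr:M\otimes K\to E$ is an isomorphism.
\end{proposition}

\begin{proof}
For the first claim we may set $\hbar=1$, by homogeneity. The local cohomology modules of $\mathcal L_\la$ along the Schubert cells are $\sD$-modules $\Theta_v(\la)$ in category $\cO$, indexed by $v\in W^J$. Each is a Fock module for the Weyl algebra of an affine chart. Computing its character with the Weyl denominator formula for $W_J$ gives
\begin{equation}\label{theta}
[\Theta_v(\la)]=\sum_{u\in W_J}(-1)^u[\Delta(vu\mu)].
\end{equation}
By Lemma \ref{wh}, we have $\str_{\Theta_v(\la)}=m\,q^{-v\mu}\Alt_v\circ\tr$ on $\sW_0$. The left side factors through $\sA_0$, and $\sW\otimes K\to\sA\otimes K$ is onto. This proves the first claim.

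The map $\Tr$ is onto a free $S\otimes K$-module of rank $|\IWJ|$. By Lemma \ref{basic}(2), its kernel vanishes if $\dim_KB(\sA)\otimes K\leq|\IWJ|$. Since $B(\sA)$ is finite over $C$, we may check this bound at $\hbar=0$ and generic $\la$. There we get the functions on the fixed scheme of the smooth variety $G\la\cap\cS$, which is reduced. Now $\cS^T$ is the Kostant slice of $\fl_I$. It meets the orbit $L_Iw\la$ once if $w\Phi_J\cap\Phi_I=\emptyset$, and misses it otherwise. So there are exactly $|\IWJ|$ fixed points.
\end{proof}

\section{Geometric construction}\label{sec:geom}
We now identify $Q\otimes_CK$ with $E$. We start from the Cherednik--Matsuo correspondence, which also underlies the Springer case in \cite{KMP}.

\subsection{Cherednik operators}
Let $H_{\rm reg}\subset H$ be the complement of the root divisors, and let $W$ act diagonally on $\cO(H_{\rm reg})\otimes\La$. For $x\in\fh$, put
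$$Y_x:=D_x-\hbar\sum_{\alpha>0}\alpha(x)\tau_\alpha s_\alpha.$$
After conjugating the derivatives by the Weyl denominator, these are, up to scale, Cherednik's operators with coupling constant $1$ \cite{Op}. They commute, and $s_\alpha Y_x-Y_{s_\alpha x}s_\alpha=\hbar\alpha(x)$ for $\alpha$ simple. The Jacobi polynomials for this coupling constant are the Weyl characters, so $a(Y)=a(D)$ on $W$-invariant vectors for all $a\in\La^W$.

It follows that $\Psi(f):=f(Y)\cdot1$ is $\La^W$-linear in $f\in\La$, that $\Psi(\sigma_wf)=w\Psi(f)$, and that
\begin{equation}\label{rec}
D_x\Psi(f)=\Psi(xf)+\hbar\sum_{\alpha>0}\alpha(x)\tau_\alpha\Psi(\sigma_\alpha f).
\end{equation}
Together with $\Psi(1)=1$, this recursion determines $\Psi$. It shows that $\Psi(f)$ is a polynomial in the elements $\hbar\tau_\alpha$ with coefficients in $\La$. It also shows that setting $q^\alpha=0$ for all simple $\alpha\notin I$ turns $\Psi$ into the analogous $\La^{W_I}$-linear map $\Psi^I$ for $L_I$.

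\subsection{Restriction to \boldmath{$T$}}
Put $\delta_I:=\prod_{\alpha\in\Phi_I^+}(1-q^\alpha)$, $r:=|\Phi_I^+|$, and $\chi^!:=\prod_{\beta\in\Sigma_+}(1-q^\beta)^{-c_\beta}$.

\begin{proposition}\label{sol}
For a suitable constant $c\neq0$, the formula
$$\sol(f):=\frac{\chi^!}{c\hbar^r}\big(\delta_I\Psi(\varpi f)\big)\big|_T$$
defines a graded $S\otimes\La^W$-linear automorphism of $N$. It intertwines $x\star{}-\hbar\partial_x$ with $D_x$, is the identity at $q=0$, and sends $1$ to $\chi^!$.
\end{proposition}

\begin{proof}
Suppose that the largest pole order of the functions $\Psi(f)$ along $q^\alpha=1$ is $k\geq1$, and let $F(f)$ be the leading coefficient. The terms of order $k+1$ in \eqref{rec} give $F(\sigma_\alpha f)=-kF(f)$, so $k=1$. Thus $A(f):=(\delta_I\Psi(f))|_T$ is a well-defined element of $S\otimes\La$, and $A(\sigma_\alpha f)=-A(f)$ for $\alpha\in\Phi_I$. Since $\delta_I$ vanishes to order $r$ along $T$, only monomials with at least $r$ factors $\hbar\tau_\alpha$ contribute. So $A$ is divisible by $\hbar^r$. At $q=0$, linearity of $\Psi^I$ and a degree count give $A(\varpi f)=c\hbar^rf$ for $f\in\La^{W_I}$, with $c\in\C$.

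If $c=0$, then $\delta_I\Psi^I(f)$ vanishes on $T$ for every $f\in\La$. To rule this out, set $\hbar=1$, choose generic $\nu\in\fh^*$ and $x\in\fh$, and put $q=\exp(tx)$. The functionals $f\mapsto e^{-t\,x(w\nu)}\Psi^I(f)(w\nu)$, for $w\in W_I$, are independent, as one sees at $q=0$. By \eqref{rec}, they form a fundamental solution of a Fuchsian system whose residue at $t=0$ is $\sum_{\alpha\in\Phi_I^+}\sigma_\alpha$. The smallest eigenvalue of the residue is $-r$, so some solution has a pole of order $r$. Hence $c\neq0$.

Put $\varphi(f):=A(\varpi f)/c\hbar^r$. For $x\in\ft$, equation \eqref{rec} restricts to
\begin{equation}\label{recT}
D_x\circ\varphi=\varphi\circ x+\hbar\sum_\beta\beta(x)\tau_\beta\,\varphi\circ\Omega_\beta.
\end{equation}
After inverting the coroots, any $\La^W$-linear map from $\La^{W_I}$ to $S\otimes\La$ can be written uniquely as $\sum_{w\in W/W_I}\varphi_ww$. If a solution of \eqref{recT} has a lowest term $q^\beta\sum\varphi'_ww$, then $(x-wx-\hbar\beta(x))\varphi'_w=0$ for all $x\in\ft$, which forces $\beta=0$. So solutions are determined by their values at $q=0$. Applying $W_I$ to the factor $\La$ of the target, we deduce that $\varphi$ takes values in $N$.

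Modulo $\hbar$, equation \eqref{recT} gives $\varphi_w\equiv0$ for $w\notin W_I$. The identity coset does not occur in $\Omega_\beta$ modulo $\hbar$, so the same equation modulo $\hbar^2$ gives $\partial_x\varphi_1\equiv0$ modulo $\hbar$. Therefore $\varphi$ is the identity modulo $\hbar$. Being graded, it is an automorphism of $N$ and fixes $1$. Finally, the factor $\chi^!$ accounts for the scalar terms in \eqref{su}.
\end{proof}

\subsection{Restriction to the slice}

\begin{proposition}\label{Sol}
The map $\Alt\circ\sol$ descends to an isomorphism $\Sol:Q\otimes K\to E$.
\end{proposition}

\begin{proof}
View $\La\otimes_{\La^W}K$ as the functions on $W\mu$, and let $\mathcal J$ be the ideal of functions vanishing on $W^J\mu$. If $v\in W^J$ and $\alpha$ is simple, then either $s_\alpha v\in W^J$, or $\alpha\in vJ$ and $(\sigma_\alpha f)(v\mu)=f(v\mu)$. So $\mathcal J$ is stable under every $\sigma_w$.

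We claim that $\Alt_v\Psi(\mathcal J)=0$ for $v\in W^J$, where $\Alt_v$ is now taken on $H$. By equivariance of $\Psi$, it suffices to treat $v=1$. Write $\Alt_1\Psi=\sum_\beta A_\beta q^\beta$. The part of this sum with $\beta\in\mathbb NJ$ is
$$\Alt_1\Psi^J(f)=f(\mu)\delta_J.$$
Indeed, both sides satisfy the recursion \eqref{rec} for $L_J$, since $(\sigma_\alpha f)(\mu)=f(\mu)$ for $\alpha\in\Phi_J$, and they agree at $f=1$ by the denominator formula. So $A_\beta$ kills $\mathcal J$ when $\beta\in\mathbb NJ$. If $\beta$ is minimal with $A_\beta|_{\mathcal J}\neq0$, then \eqref{rec} gives $A_\beta(xf)=x(\mu-\hbar\beta)A_\beta(f)$ on $\mathcal J$. Thus $\mu-\hbar\beta=w\mu$ for some $w$. This forces $w\in W_J$ and $\beta\in\mathbb NJ$, a contradiction.

Now suppose that $f\in\La^{W_I}\otimes K$ restricts to zero on $\tX^!$, and let $v\in W^J$. If $vJ$ misses $\Phi_I$, then $f(v\mu)=0$. Otherwise $\varpi(v\mu)=0$. Hence $\varpi f\in\mathcal J$, and the claim gives $\Alt(\sol f)=0$. The induced map $\Sol$ is a surjection between free modules of the same rank.
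\end{proof}

Define $\kappa:=\Sol^{-1}\circ\Tr:M\to Q\otimes K$. By construction,
\begin{equation}\label{taut}
\kappa(a)=\sol^{-1}(\tr a)\big|_{\tX^!}\in Q\qquad\text{for $a\in\sW_0$}.
\end{equation}
By Lemma \ref{gamma}, $\kappa$ is graded and takes values in $\gamma^{-1}Q$.

\section{Regularity}\label{sec:reg}
This section proves the following result.

\begin{theorem}\label{reg}
The map $\kappa$ takes values in $Q$.
\end{theorem}

Every prime factor of $\gamma$ vanishes somewhere on $\hbar=1$. So we set $\hbar=1$, fix $\la_0\in\ft^!$ and $a\in\sA_0$, and show that $\kappa(a)$ has no pole at $\la_0$.

\subsection{Local notation}
Put $\mu_0:=\la_0+\rho_J$. Let $\hat A$ be the completion of $\cO(\fh^*)$ at $\mu_0$, with tautological point $\mu$. Let $\hat C$ be its quotient corresponding to $\ft^!+\rho_J$, and let $\hat K:=\operatorname{Frac}\hat C$. Put $\epsilon_\alpha:=\alpha^\vee(\mu-\mu_0)$.

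Choose a generic cocharacter $\omega$ of $T^!$ whose closed chamber contains $\operatorname{Re}\la_0$. Write $\alpha\succ0$ if $\alpha^\vee(\omega)>0$ or $\alpha\in\Phi_J^+$. This is a second positive system. The roots in $J$ are simple for it, and $\operatorname{Re}\alpha^\vee(\la_0)\geq0$ for all $\alpha\succ0$. Define
$$\Gamma_k:=\{\alpha\succ0\mid\alpha^\vee(\mu_0)=-k\}\quad(k=0,1),\qquad p:=\prod_{\alpha\in\Gamma_1}\epsilon_\alpha.$$
These roots lie outside $\Phi_J$, so their $\epsilon_\alpha$ are nonzero in $\hat C$. We call $g:W\to\hat A$ {\bf admissible} if
$$g_w\equiv g_{ws_\alpha}\pmod{\epsilon_\alpha}\qquad\text{for all $w\in W$ and $\alpha\in\Gamma_0\cup\Gamma_1$}.$$
For $f:W\to\hat A$, let $\alt(f)_w$ be the image in $\hat C$ of $\sum_{u\in W_J}(-1)^uf_{wu}$.

Let $\Phi':=\{\alpha\mid\alpha^\vee(\mu_0)\in\mathbb Z\}$, with Weyl group $W'$. Let $\fk\subset\fg^!$ be the reductive subalgebra of maximal rank with root spaces $\fg^!_\alpha$, $\alpha\in\Phi'$. Grade it by putting $\fg_\alpha^!$ in degree $\alpha^\vee(\mu_0)$, so that $e^!\in\fk_1$. Let $\fr\subset\fn\subset\fk$ be the sums of the root spaces with $\alpha^\vee(\omega)>0$ and with $\alpha\succ0$, respectively. Write $\cS^!\cap\fk=e^!+\fz$, so that $\fz$ is the space of lowest vectors for the $\mathfrak{sl}_2$-triple of $e^!$.

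\begin{lemma}\label{strings}
\begin{enumerate}
\item If $\beta\neq0$ is a $J$-dominant sum of roots $\alpha\succ0$, then $\mu_0+\beta\notin W\mu_0$.
\item The operator $\ad e^!$ is injective on $\fn_{<0}$. We have $\fz_{\geq1}\subset\fz\cap\fn\subset\fr$, and $(\fz\cap\fn)/\fz_{\geq1}\cong\fn_0$ as $T^!$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The real part of $(\mu_0+\beta,\mu_0+\beta)-(\mu_0,\mu_0)$ is $2\operatorname{Re}(\la_0,\beta)+2(\rho_J,\beta)+(\beta,\beta)$, which is positive. For (2), decompose the $T^!$-weight spaces of $\fk$ into $\mathfrak{sl}_2$-strings. The degrees in a string are consecutive integers. Their midpoint is nonnegative for strings in $\fr$ and nonpositive for all others. So a string starting in positive degree lies in $\fr$, and every other string in $\fr$ passes through degree $0$. The assertions follow.
\end{proof}

\subsection{Translation}
We first express $\sD$ in terms of the enveloping algebra, following Vogan's translation argument in the weakly fair range \cite{Vo}. Choose $\eta\in\ft^!$ in the root lattice, deep in the chamber of $\omega$, with $\gamma(\la_0+\eta)\neq0$. Then $\mu_1:=\mu_0+\eta$ is regular and dominant for $\succ$. Let $V$ be the irreducible $G$-module with extremal weight $-\eta$.

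Let $\hat U$ be the base change of $U\fg$ to $\hat A$ in which the centre acts through $\mu+\eta$. The diagonal image of the centre generates a finite commutative $\hat A$-subalgebra of $\hat U\otimes\End V$. Let $\Pi$ be its idempotent for the central character $\mu_0$, and put
$$\sB:=\Pi(\hat U\otimes\End V)\Pi,\qquad\theta\cM:=\Pi(\cM\otimes V).$$
Thus $\theta$ is an exact functor from $\hat U$-modules to $\sB$-modules.

\begin{lemma}\label{transl}
There is a surjection $\sB\to\sD\otimes\hat C$ compatible with the maps from $U\fg\otimes\hat A$. Under it, $\theta\Theta_v(\la+\eta)=\Theta_v(\la)$.
\end{lemma}

\begin{proof}
A composition series of $V$ as a $P_J$-module filters $\mathcal L_{\la+\eta}\otimes V$. The factors have highest weights $\beta-\eta$, where $\beta$ is a $J$-dominant sum of roots $\alpha\succ0$. The centre acts on the corresponding subquotient through $\mu+\beta$. The value $\beta=0$ occurs once and gives $\mathcal L_\la$. By Lemma \ref{strings}(1), $\Pi$ kills all other subquotients. Hence $\Pi$ is an idempotent differential operator that splits off $\mathcal L_\la$. This identifies $\Pi(\sD_{\la+\eta}\otimes\End V)\Pi$ with $\sD_\la$ over $\hat C$, compatibly with local cohomology. Finally, $\hat U$ surjects onto $\sD_{\la+\eta}\otimes\hat C$ by the choice of $\eta$.
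\end{proof}

Let $\hat\cO$ be the part with central character $\mu_1$ of category $\cO$, deformed over the completion of $\cO(\fh^*)$ at $0$ \cite{So1,Fi}. It is the category of finitely generated modules over an algebra $\mathcal E$ that is finite and flat over the deformation ring and has finite global dimension. Its objects are $\hat U$-modules, and its projectives have Verma flags. Since $\mu_1$ is regular, the centre identifies the coefficient ring of each Verma module with $\hat A$. The Verma modules are then $\Delta_w:=\Delta(w(\mu+\eta))$, for $w\in W$.

Call an indecomposable projective $P$ {\bf relevant} if $\theta$ does not kill its simple quotient. For $\phi\in\End P$, put
$$f^\phi_w:=\tr\big(\phi\mid\Hom(P,\Delta_w)\big)\in\hat A.$$
For $\nu\in\ft^*$, define $t^\nu:W\to\hat K$ by
$$q^{-v\mu_0}\Tr_v(a)=\sum_\nu t^\nu_vq^{-\nu},\qquad t^\nu_{vu}=(-1)^ut^\nu_v\qquad(v\in W^J,\ u\in W_J).$$
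The definition of $\Alt_v$ shows that $t^\nu$ is left $W_I$-invariant.

\begin{proposition}\label{coeff}
Each $t^\nu$ is a $\mathbb Q$-linear combination of functions $\alt(f^\phi)$, where each $\phi$ is an endomorphism of a relevant projective.
\end{proposition}

\begin{proof}
By Lemma \ref{transl} and exactness of $\dagger$, we can lift $a$ to $b\in(\sB_\dagger)_0$. We index weight spaces by their weights modulo the maximal ideal. The terms of the functor $\cM\mapsto\cC(\theta\cM)_\nu$ are direct sums of $\fh$-weight spaces of $\theta\cM$. This functor is therefore given by a bounded complex of projective right $\mathcal E$-modules. By Lemma \ref{wh}(1), the complex has finitely generated cohomology. So it is homotopy equivalent to a direct summand that is a minimal bounded complex of finitely generated projectives.

The terms of this summand are functors $\Hom(P^i,-)$ that vanish on every simple module killed by $\theta$. Thus the $P^i$ are sums of relevant projectives. The element $b$ induces endomorphisms of them, so
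$$f^\nu_w:=m^{-1}\str\big(b\mid\cC(\theta\Delta_w)_\nu\big)$$
is a $\mathbb Q$-linear combination of functions $f^\phi$ of the required kind.

By \eqref{theta} for $\la+\eta$, the series $\sum_\nu\alt(f^\nu)_vq^{-\nu}$ is $m^{-1}$ times the supertrace of $b$ for the module $\theta\Theta_v(\la+\eta)=\Theta_v(\la)$ over $\hat K$. By the proof of Proposition \ref{Tr}, it equals $q^{-v\mu_0}\Tr_v(a)$. Hence $t^\nu=\alt(f^\nu)$.
\end{proof}

\subsection{Singular supports}
Let $\cB$ be the flag variety of $\fk$, with moment map $\pi:T^*\cB\to\fk$. Let $B$ be the Borel subgroup with nilradical $\fn$. The blocks of $\hat\cO$ correspond to cosets $yW'$, where we choose $y$ to send the roots $\alpha\succ0$ of $\Phi'$ into $\Phi_+$. Fix a block. In this subsection and the next, we give the label $w\in W'$ to $\Delta_{yw^{-1}}$ and to its projective cover $P_w$. We map $H^*_{H^!}(pt)$ to $\hat A$ by evaluation at $\mu-\mu_0$.

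We use Soergel's description of the block \cite{So1,So2}; see \cite{Fi,BM} for the deformed form. Let $IC_z$ be the intersection complex of the Schubert variety of $z\in W'$. The multiplicity of the Verma module labelled $w$ in $P_z$ is the total dimension of the stalk of $IC_z$ at $w$. Moreover,
\begin{equation}\label{soergel}
\End P_z\cong\Ext^*_{H^!}(IC_z,IC_z)\otimes\hat A,
\end{equation}
and $f^\phi_w$ is the trace of $\phi$ on the summand at $w$ of the localization of $H^*_{H^!}(\cB,IC_z)$. The inverse in our labelling makes the equivariant parameters correspond to the centre of $U\fg$.

Consider the affine spaces $\fs:=e^!+\fz_{\geq1}\subset\fs':=e^!+(\fz\cap\fn)$.

\begin{proposition}\label{support}
If $P_z$ is relevant, then $\pi(\Sing IC_z)\cap\fs'\subset\fs$.
\end{proposition}

\begin{proof}
We work in undeformed category $\cO$. Let $\mu_+\in W'\mu_0$ be dominant for $\succ$, with stabilizer $W_+$. Let $\theta_+$ be translation onto the wall from $\mu_1$ to $\mu_+$, and let $\theta^*$ be the adjoint of $\theta$. The adjoint of $\theta_+$ is faithful, so a relevant $P_z$ is a summand of $\theta^*\theta_+P_{z'}$ for some $z'$. In the Verma basis, $\theta^*\theta_+$ acts on $\mathbb Z[W']$ as left multiplication by
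$$\vartheta:=\sum_{w\in W'}\dim V_{w\mu_+-\mu_1}\cdot w.$$
This is the class of the projective $\theta^*\theta_+P_1$, so it records the stalks of a sum $\mathcal K$ of intersection complexes. As $\vartheta$ is right $W_+$-invariant, $\mathcal K$ is pulled back from the partial flag variety for $W_+$. By the decomposition theorem, a shift of $IC_z$ is a summand of the convolution $\mathcal K*IC_{z'}$.

Convolution is the direct image of a twisted product under a proper equivariant map. The usual estimate for singular supports therefore gives $\pi(\Sing IC_z)\subset\pi(\Sing\mathcal K)$. The latter lies in the union of the sets $B\cdot\fn^w$, where $w$ occurs in $\vartheta$ and $\fn^w\subset\fn$ is the sum of the root spaces with $\alpha^\vee(w\mu_+)>0$.

Suppose that $x\in\fs'\cap B\cdot\fn^w$. The components of $x$ along the simple roots in $J$ are nonzero, so $\beta:=w\mu_+-\mu_0$ is $J$-dominant. Since $\beta-\eta$ is a weight of $V$, Lemma \ref{strings}(1) gives $\beta=0$. So $\fn^w=\fn_{\geq1}$, and there is $n\in\fn_{<0}$ with $\exp(\ad n)x\in\fk_{\geq1}$.

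Write $x=e^!+x'+x''$ with $x'\in\fz_{\leq0}$ and $x''\in\fz_{\geq1}$. All of $n,x',x''$ lie in $\fr$, which is positively graded by $\alpha^\vee(\omega)$. Suppose that $(n,x')\neq0$, and let $(n_j,x'_j)$ be its lowest component for this grading. Projecting $\exp(\ad n)x$ to $\fk_{\leq0}$ gives $x'_j+[n_j,e^!]=0$. Since $\fz\cap[e^!,\fk]=0$ and $\ad e^!$ is injective on $\fn_{<0}$, both components vanish. This contradiction shows that $x'=0$.
\end{proof}

\subsection{Microlocal traces}
All homology groups below are Borel--Moore. Put $\fu:=\fn_1\oplus\fk_{\geq2}$, which contains $\fs$.

\begin{lemma}\label{onto}
Gysin restriction along $\fs\subset\fu$ gives a surjection $H_*^{H^!}(\pi^{-1}\fu)\to H_*^{T^!}(\pi^{-1}\fs)$.
\end{lemma}

\begin{proof}
Put $\fu_+:=\fr_1\oplus\fk_{\geq2}$. Then $\fu^\circ:=H^!\cdot(e^!+\fu_+)$ is the open subset of $\fu$ on which the components along $J$ are nonzero. The nilpotent algebra $\mathfrak v:=\fn_0\oplus\fk_{\geq1}$ preserves $e^!+\fu_+$, and $\fu_+=[e^!,\mathfrak v]\oplus\fz_{\geq1}$. Choose a graded $T^!$-stable complement $\mathfrak c$ to the centralizer of $e^!$ in $\mathfrak v$. As in \cite{GG}, consider
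$$\mathfrak c\times\fs\to e^!+\fu_+,\qquad(n,x)\mapsto\exp(\ad n)x.$$
This is an isomorphism on tangent spaces at $(0,e^!)$. Give a vector of degree $i$ and $\omega$-degree $j$ the weight $ki+j$ in $\mathfrak c$ and the weight $k(i-1)+j$ in $\fu$. For $k\gg0$, these actions contract both sides, and the map is equivariant. So it is an isomorphism. The stabilizer of $e^!$ in $H^!$ is $Z(G^!)T^!$, and $Z(G^!)$ acts trivially. Gysin restriction therefore identifies $H_*^{H^!}(\pi^{-1}\fu^\circ)$ with $H_*^{T^!}(\pi^{-1}\fs)$.

Next let $\Gm$ act on $\fk_i$ with weight $i-1$. Then $\pi^{-1}\fs$ is the attracting set in the smooth variety $\pi^{-1}(e^!+\fz)$, so it is filtered by affine bundles over the fixed components. These components are smooth, and the conical action retracts them onto projective varieties. Hence the homology of $\pi^{-1}\fs$ is pure, and so is its equivariant homology. Restriction to an open subset is surjective on the pure part of Borel--Moore homology, which proves the lemma.
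\end{proof}

\begin{proposition}\label{key}
If $\phi$ is an endomorphism of a relevant projective, then $p\cdot\alt(f^\phi)=\alt(g)$ for some admissible $g$.
\end{proposition}

\begin{proof}
By \eqref{soergel} and linearity, we may take $\phi\in\Ext^*_{H^!}(\mathcal F,\mathcal F)$ with $\mathcal F=IC_z$.

Let $\mathfrak a$ be $\fn$ or $\fu$. By localization, write a class $\zeta\in H_*^{H^!}(\pi^{-1}\mathfrak a)$ as $\eu(\fn)^{-1}\sum_w(-1)^w\zeta_w[w]$, where $\eu$ denotes the product of the weights. For $c\in H^*_{H^!}(\cB)$, we then have
\begin{equation}\label{push}
\pi_*(c\cap\zeta)=\frac{\eu(\mathfrak a)}{\eu(\fn)}\Big(\sum_w(-1)^wc_w\zeta_w\Big)[\mathfrak a].
\end{equation}

Kashiwara and Schapira \cite[Section 9.4]{KS} define the characteristic cycle as the image of the identity under a natural map
$$\Ext^*(\mathcal F,\mathcal F)\to H^*_{\Sing\mathcal F}(T^*\cB,\mathrm{pr}^{-1}\mathbb D_\cB)\cong H_*(\Sing\mathcal F),$$
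where $\mathbb D_\cB$ is the dualizing complex. Forgetting supports gives the Lefschetz--Verdier trace in $H_*(\cB)$. This trace is $H^*(\cB)$-linear, and its integral is the supertrace on $H^*(\cB,\mathcal F)$ \cite[Section 9.1]{KS}. These constructions and identities use only the six operations, so they hold in the equivariant derived category \cite{BL}. Pairing with all classes $c$ shows that the trace of $\phi$ is $\pm\sum_wf^\phi_w[w]$. We thus obtain a class $\zeta$, supported on $\Sing\mathcal F\subset\pi^{-1}\fn$, whose image in $T^*\cB$ is $\sum_wf_w^\phi[T_w^*\cB]$. In the notation above, $\zeta_w=f^\phi_w$.

Restrict $\zeta$ along $\fs'\subset\fn$. By Proposition \ref{support}, the result defines a class $\bar\zeta\in H_*^{T^!}(\pi^{-1}\fs)$. By Lemma \ref{onto}, $\bar\zeta$ is also the restriction of some $\zeta'\in H_*^{H^!}(\pi^{-1}\fu)$. Put $g_w:=\zeta'_w$.

Up to sign, the weights of $\fu$ are the $\epsilon_\alpha$ with $\alpha\succ0$ in $\Phi'\smallsetminus(\Gamma_0\cup\Gamma_1)$. The fixed locus of $(\ker\alpha^\vee)^\circ$ in $\pi^{-1}\fu$ consists of the projective lines joining $w$ to $s_\alpha w$, each with an affine line attached unless $\alpha\in\Gamma_0\cup\Gamma_1$. Localizing at each prime of height one, we see that the $g_w$ are polynomials, and that $g_w\equiv g_{s_\alpha w}$ modulo $\epsilon_\alpha$ for $\alpha\in\Gamma_0\cup\Gamma_1$.

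Gysin maps commute with proper pushforward, so \eqref{push} computes $\pi_*(c\cap\bar\zeta)$ in two ways:
$$\sum_w(-1)^wc_wf^\phi_w\,[\fs']=\pm\frac{\sum_w(-1)^wc_wg_w}{\prod_{\alpha\in\Gamma_0\cup\Gamma_1}\epsilon_\alpha}\,[\fs]\qquad\text{in }H_*^{T^!}(\fs').$$
By Lemma \ref{strings}(2), we have $[\fs]=\pm\prod_{\alpha\in\Gamma_0}\epsilon_\alpha\,[\fs']$. On $\ft^!$, the functions $w\mapsto c_w$ are constant on the cosets $W_Jw$ and separate them. So, up to one overall sign, $pf^\phi$ and $g$ have the same alternating sum over each coset. Undo the labelling $w\mapsto yw^{-1}$ and extend $g$ by zero outside $yW'$. This gives the required admissible function.
\end{proof}

\subsection{Removing the poles}
In this subsection the equivariant parameters of $H^!\times\Gm$ are evaluated at $(\mu,1)$. The ring
$$\hat\cH_Z:=H^*_{H^!\times\Gm}(Z)\otimes\hat A=\La^{W_I}\otimes_{\La^W}\hat A$$
has the usual description by fixed points. It consists of the left $W_I$-invariant functions $h:W\to\hat A$ with $h_w\equiv h_{ws_\alpha}$ modulo $\epsilon_\alpha$ for all $\alpha\in\Gamma_0$.

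\begin{lemma}\label{excess}
Let $h\in\hat\cH_Z$. Suppose that $\epsilon_\alpha$ divides $h_w$ whenever $\alpha\in\Gamma_1$ and $-w\alpha\in\Phi_+\smallsetminus\Phi_I$. Then $h|_{\tX^!}$ is divisible by $p$ in $\cH\otimes\hat C$.
\end{lemma}

\begin{proof}
Let $\fn^!:=\sum_{\alpha\succ0}\fg_\alpha^!$, and let $Z'\subset Z$ be its preimage. This is the union of the conormal bundles to the Schubert cells, so its equivariant homology is free. The weights of $\fg^!/\fn^!$ are $1$ and $1+\alpha^\vee(\mu)$ for $\alpha\succ0$. The only non-units among them are the $\epsilon_\alpha$ with $\alpha\in\Gamma_1$.

By the localization theorem, the cohomology of $Z\smallsetminus Z'$ vanishes at every prime of height at most one, except for these $(\epsilon_\alpha)$. At $(\epsilon_\alpha)$, the fixed locus consists of punctured lines $\fg^!_{-\alpha}\smallsetminus0$ over the points $w$ with $-w\alpha\in\Phi_+\smallsetminus\Phi_I$. By hypothesis, $h$ vanishes there. So $h$ comes from the homology of $Z'$ at every prime of height one, and by freeness it does so over $\hat A$.

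Now apply the excess intersection formula to $\fn^!$ and $\cS^!$. It shows that $h|_{\tX^!}$ is divisible by the Euler class of $\fg^!/(\fn^!+T_{e^!}\cS^!)$. Since $\fz_1\subset\fn$, this space has $\fk_1/\fn_1$ as a summand, and the Euler class of that summand is $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By Propositions \ref{coeff} and \ref{key}, we have $p\,t^\nu=\alt(g^\nu)$ with $g^\nu$ admissible. By averaging, we may take $g^\nu$ to be left $W_I$-invariant. We may also take it to vanish on each double coset $W_IwW'$ on which $t^\nu$ vanishes. Then
$$g_w:=\sum_\nu g^\nu_wq^{w\mu_0-\nu}$$
lies in $\hat A((q))$. The congruences for $\Gamma_0$ say that $g\in\hat\cH_Z((q))$, and by construction $\Alt(g)=p\Tr(a)$. Put $h:=\sol^{-1}(g)\in\hat\cH_Z((q))$. Then
$$h|_{\tX^!}=p\,\kappa(a).$$

For $\alpha\in\Gamma_1$, admissibility says that $g_w-q^{-w\alpha}g_{ws_\alpha}$ vanishes on the hyperplane $\alpha^\vee(\mu)=-1$. Conjugate $-\alpha$ to a simple root, and apply Proposition \ref{Sol} with $J$ replaced by that one root. The differences above are the components of the corresponding map $\Alt$. Since the corresponding map $\Sol$ is invertible, $h_w$ vanishes on the hyperplane whenever $-w\alpha\in\Phi_+\smallsetminus\Phi_I$.

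Lemma \ref{excess} thus applies to each coefficient of the series $h$. Hence every coefficient of $\kappa(a)$ lies in $\cH\otimes\hat C$. As $\cH$ is free over $C$, this means that $\kappa(a)$ has no pole at $\la_0$.
\end{proof}

\section{Duality}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{reg} gives the map $\kappa:M\to Q$. By Lemma \ref{gamma}, it is the only $S\otimes C$-linear map satisfying \eqref{taut}. Propositions \ref{Tr} and \ref{Sol} give (1). Equation \eqref{taut} gives $\kappa(1)=\chi/\chi^!$, and $c_\beta=d_\beta$ when $I=\emptyset$. This is (2).

At $q=0$ we obtain a $C$-linear map $\kappa_0:B(\sA)\to\cH$. Its composition with $\La^{W_I}=B(\sW)\to B(\sA)$ is restriction of cohomology classes, which is multiplicative. The image of $B(\sW)$ spans $B(\sA)\otimes K$ and $\cH$ is torsion-free, so $\kappa_0$ is multiplicative. Reducing modulo $C_+$ gives the second homomorphism in (3).
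\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (a) implies (b), and (b) implies (e) by Lemma \ref{basic}(1). If (a) holds, then $\kappa_0$ is an isomorphism modulo $C_+$. Its target is free, so it is an isomorphism, which gives (c). The implications (c) $\Rightarrow$ (d) $\Rightarrow$ (e) are immediate.

Assume (e). Lifting a homogeneous basis of $\cO(X^T)$ gives a surjection $F\to M$ from a graded free $S\otimes C$-module whose generators have the same degrees as those of $Q$. The determinant of the composite $F\to M\to Q$ has degree zero, so it lies in $S$. It is a unit in $S\otimes K$ by Theorem \ref{main}(1), hence a unit in $S$. So the composite is an isomorphism, and therefore $\kappa$ is an isomorphism.
\end{proof}

We close with an example showing that the obstruction is not confined to $\hbar=0$ or to $q=0$.

\begin{example}\label{ex}
Let $\fg=\mathfrak{sp}_6$, let $I=\emptyset$, and let $J$ have type $A_2$. Then $G/P_J$ is the Lagrangian Grassmannian. Its cotangent bundle resolves the normal variety $\{x\in\fg\mid x^2=0\}$, so $U_\hbar\fg\otimes C$ surjects onto $\sA$. Hence $\ft$ generates $\cO(X^T)$, and the D-module $M$ is generated by $1$.

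The nilpotent $e^!\in\mathfrak{so}_7$ has Jordan type $(3,3,1)$. Both local systems on its orbit occur in the Springer correspondence for $SO_7$, so the component group of its centralizer acts nontrivially on $H^*(\tX^!)$. At $\la=0$, this group acts on $Q$, commutes with the connection, and fixes $1$. The submodule generated by $1$ therefore has smaller rank than $Q|_{\la=0}$. So no isomorphism $M\to Q$ sends $1$ to a multiple of $1$, even after we invert $\hbar$ and restrict to a nonempty open subset of $T$.
\end{example}

{\small
\begin{thebibliography}{BMO}
\bibitem[BGK]{BGK} J. Brundan, S. Goodwin, and A. Kleshchev, Highest weight theory for finite W-algebras, IMRN (2008).
\bibitem[BL]{BL} J. Bernstein and V. Lunts, {\em Equivariant sheaves and functors}, Lecture Notes in Math. 1578, 1994.
\bibitem[BM]{BM} T. Braden and R. MacPherson, From moment graphs to intersection cohomology, Math. Ann. 321 (2001).
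\bibitem[BMO]{BMO} A. Braverman, D. Maulik, and A. Okounkov, Quantum cohomology of the Springer resolution, Adv. Math. 227 (2011).
\bibitem[CHY]{CHY} X. Chen, W. He, and S. Yu, Quantization of the minimal nilpotent orbits and the quantum Hikita conjecture, preprint, 2023.
\bibitem[DKK]{DKK} H. Dinkins, I. Karpov, and V. Krylov, The quantum Hikita conjecture via quasimaps, arXiv:2608.16746.
\bibitem[Fi]{Fi} P. Fiebig, Sheaves on moment graphs and a localization of Verma flags, Adv. Math. 217 (2008).
\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, Quantization of Slodowy slices, IMRN (2002).
\bibitem[Gi]{Gi} V. Ginzburg, Harish-Chandra bimodules for quantized Slodowy slices, Represent. Theory 13 (2009).
\bibitem[Hi]{Hi} T. Hikita, An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane, IMRN (2017).
\bibitem[HKM]{HKM} D. K. Hoang, V. Krylov, and D. Matvieievskyi, Around Hikita-Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties, arXiv:2410.20512.
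\bibitem[Ho]{Ho} D. K. Hoang, Hikita conjecture for classical Lie algebras, arXiv:2409.13914.
\bibitem[KMP]{KMP} J. Kamnitzer, M. McBreen, and N. Proudfoot, The quantum Hikita conjecture, arXiv:1807.09858.
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, {\em Sheaves on manifolds}, Springer, 1990.
\bibitem[KSh]{KSh} V. Krylov and P. Shlykov, Hikita-Nakajima conjecture for the Gieseker variety, preprint, 2022.
\bibitem[Lo1]{Lo1} I. Losev, Finite-dimensional representations of W-algebras, Duke Math. J. 159 (2011).
\bibitem[Lo2]{Lo2} I. Losev, Isomorphisms of quantizations via quantization of resolutions, Adv. Math. 231 (2012).
\bibitem[OAI]{OAI} OpenAI, The equivariant cohomological Hikita conjecture for arbitrary quivers, preprint, 2026, github.com/openai/math.
\bibitem[Op]{Op} E. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, Acta Math. 175 (1995).
\bibitem[So1]{So1} W. Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990).
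\bibitem[So2]{So2} W. Soergel, The combinatorics of Harish-Chandra bimodules, J. Reine Angew. Math. 429 (1992).
\bibitem[Su]{Su} C. Su, Equivariant quantum cohomology of cotangent bundle of $G/P$, Adv. Math. 289 (2016), arXiv:1501.07513.
\bibitem[Vo]{Vo} D. Vogan, Irreducibility of discrete series representations for semisimple symmetric spaces, Adv. Stud. Pure Math. 14 (1988).
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, The non symmetric Hikita conjecture, arXiv:2611.27331.
\end{thebibliography}}
\end{document}
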